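\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Nirr}{N_{\rm irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Two-term Weyl law for fat fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spina, Garc\'ia-Mata and Saraceno conjectured that the fraction of irregular states of the elliptic quantum sawtooth map tends to the area of its unstable set, with a correction $N^{-(2-d)}$, where $d$ is the exterior dimension of the set. We prove a law of this form with half that exponent. For Diophantine rotation angles and a coherent-state opening at the discontinuity, we determine all sufficiently small decay rates up to powers of $N$ and obtain the second Weyl term with its constant. For the original rank-two opening we prove an upper bound at every angle, and a lower bound at angle $\pi/4$ which shows that the conjectured exponent is false.
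\end{abstract}

\section{Introduction}

A Weyl law assigns one quantum state to each Planck cell of an invariant region. When the region is fractal, the number of cells that it meets involves its dimension. For chaotic repellers this is the fractal Weyl conjecture \cite{lsz}, for which general upper bounds are known \cite{nsz}. Versions for mixed phase spaces have been proposed and tested numerically \cite{mix}. The rigorous results closest to our problem concern the leading order. Marklof and O'Keefe \cite{mok} count eigenstates of quantum maps in invariant domains whose boundaries have Minkowski content zero. Stefanov \cite{ste} bounds the number of very narrow scattering resonances from below by quasimodes and from above by the volume of the trapped set.

The elliptic sawtooth map is a natural test of what happens beyond these results. Its phase space consists of periodic islands and of the closure $D$ of the orbit of the discontinuity. Ashwin's computations \cite{ash} indicate that for irrational rotation angles $D$ is a fat fractal, with positive area $\ell_\infty$ and exterior dimension $d<2$. Spina, Garc\'ia-Mata and Saraceno \cite{sgs} opened the $N$-dimensional quantum map on the two position states next to the discontinuity, and counted the resonances with decay rate above $2/N$. From fits at one irrational angle and at $\pi/4$ they conjectured that
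\begin{equation}\label{conj}
\Nirr/N\simeq\ell_\infty+C N^{-\beta},\qquad \beta=2-d .
\end{equation}
We know of no earlier proof or disproof of (\ref{conj}).

In this work we show that the relevant classical resolution is the side $N^{-1/2}$ of a Planck cell, and not the width $1/N$ of the opening. We first quantize the same opening with coherent states. For Diophantine angles we prove that the small decay rates are given, up to powers of $N$, by Poisson weights of the island areas. With a sufficiently small cut-off, this yields the leading term of (\ref{conj}) and a second term with $\beta=1-d/2$. We then turn to the opening and cut-off of \cite{sgs}. We prove that $\limsup\Nirr/N\le\ell_\infty$ at every angle, and that (\ref{conj}) fails at $\pi/4$. Finally, we obtain the law for the eigenstates of the closed map, for most values of a very small phase shift at the discontinuity. None of this requires $\ell_\infty$ to vanish or to be positive.

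Section \ref{sec:cl} collects the classical facts that we need. Section \ref{sec:open} states and proves the results on resonances, and section \ref{sec:closed} treats eigenstates. Section \ref{sec:conc} lists what remains open.

\section{The classical sawtooth map}\label{sec:cl}

The map is $\bar p=p+K\,{\rm saw}(q)$, $\bar q=q+\bar p$ on the unit torus, where ${\rm saw}(q)=(q \bmod 1)-\frac12$ and $K=2\cos\theta-2$ with $0<\theta<\pi$. We use the coordinates $x={\rm saw}(q)$ and $u=x-p \bmod 1$, with $z=(u,x)\in Q=[-\frac12,\frac12)^2$. The map becomes $Tz=Rz \bmod \mathbb Z^2$, where $R(u,x)=(x,2x\cos\theta-u)$. An orbit $T^tz=(x_{t-1},x_t)$ is a sequence in $[-\frac12,\frac12)$ with
\begin{equation}\label{rec}
x_{t+1}-2x_t\cos\theta+x_{t-1}=s_t\in\mathbb Z .
\end{equation}
We call the $s_t$ its symbols. Distances are measured in the norm
\[
\|z\|^2=(u^2-2ux\cos\theta+x^2)/\sin^2\theta ,
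\]
for which $R$ is a rotation by $\theta$. A disc of radius $r$ has area $\pi r^2\sin\theta$, and the distance from $z$ to the discontinuity $L=\{x=\frac12 \bmod 1\}$ is $\delta(x)=\frac12-|x|$.

Orbits are rigid in the following sense. A solution $v_t$ of (\ref{rec}) with zero right-hand side is bounded by the constant $\|(v_{t-1},v_t)\|$. As long as $x_t+v_t$ stays in $[-\frac12,\frac12)$, it is again an orbit, with the same symbols as $x_t$.

The unstable set $D$ is the closure of $\bigcup_{t\in\mathbb Z}T^tL$, and the islands $I$ are the components of its complement. Each symbol is locally constant off $D$, so a disc that misses $D$ is moved isometrically by every $T^t$. Together with rigidity this gives
\begin{equation}\label{dist}
\dist(z,D)=\inf_{t\in\mathbb Z}\delta(x_t).
\end{equation}
The points of $Q\setminus D$ with given symbols form a convex set. Hence the islands are convex, and $T$ permutes them isometrically. Each island is periodic because the total area is finite. If $\theta/\pi$ is irrational, its return map is an irrational rotation, so it is a disc, with centre $z_I$ and radius $r_I$.

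Let $\ell_\epsilon$ be the area of $\{\dist(z,D)<\epsilon\}$. As $\epsilon\to0$ it decreases to the area $\ell_\infty$ of $D$. For irrational $\theta/\pi$,
\begin{equation}\label{discs}
1-\ell_\epsilon=\pi\sin\theta\sum_I(r_I-\epsilon)_+^2 .
\end{equation}
The exterior dimension $d$ is defined by $\ell_\epsilon-\ell_\infty=\epsilon^{2-d+o(1)}$, when such a number exists. The scaling law fitted in \cite{ash} is the stronger statement
\begin{equation}\label{fat}
\ell_\epsilon=\ell_\infty+A\epsilon^{2-d}(1+o(1)),\qquad A>0,\quad 1<d<2 .
\end{equation}

\subsection{Diophantine angles}

We call $\theta$ Diophantine if $|e^{in\theta}-1|\ge cn^{-\tau}$ for some $c,\tau>0$ and all $n\ge1$. Almost every angle is Diophantine. By Baker's theorem \cite{baker}, so is every $\theta$ for which $e^{i\theta}$ is algebraic and not a root of unity. This covers the example $K=-1/2$ of \cite{sgs}, where $2\cos\theta=3/2$ is not an algebraic integer.

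\begin{lemma}\label{escape}
If $\theta$ is Diophantine, there is $b$ such that, for $0<\epsilon\le\frac12$, every $z\in D$ has $\delta(x_t)<\epsilon$ at some time $0\le t\le\epsilon^{-b}$.
\end{lemma}

\begin{proof}
Suppose that $\delta(x_t)\ge\epsilon$ for $0\le t\le\epsilon^{-b}$, with $b$ large. Two of the first $O(\epsilon^{-2})$ iterates of $Tz$, say $n$ steps apart, are at distance less than $\epsilon$. By rigidity, $x_{t+n}-x_t$ solves the homogeneous recurrence throughout the time interval. Since $e^{in\theta}\ne1$, we can write there
\begin{equation}\label{circle}
x_t=c_t+\varrho\cos(t\theta+\alpha),\qquad c_{t+n}=c_t,\quad\varrho\ge0 .
\end{equation}
By Dirichlet's principle there is $k=O(\epsilon^{-1/2})$ such that $kn\theta$ is within $\sqrt\epsilon$ of $2\pi\mathbb Z$. It is also at least $c(kn)^{-\tau}$ away from $2\pi\mathbb Z$, so its first $O((kn)^\tau)$ multiples are $\sqrt\epsilon$-dense on the circle. For large $b$, the angles $t\theta+\alpha$ are therefore $\sqrt\epsilon$-dense within each residue class of $t$ modulo $n$. It follows that $|c_t|+\varrho(1-\epsilon/2)\le\frac12-\epsilon$. Thus $\varrho\le1$ and $|c_t|+\varrho\le\frac12-\epsilon/2$.

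The right side of (\ref{circle}) solves (\ref{rec}) for all $t\in\mathbb Z$, with periodic integer symbols, and it stays in $(-\frac12,\frac12)$. So it is the whole orbit, and $z\notin D$ by (\ref{dist}).
\end{proof}

\subsection{The angle $\pi/4$}

The self-similarity of piecewise rotations by $\pi/4$ is well known \cite{self}. We derive it here because we also need the lengths of the excursions away from $L$. Put $\omega=\sqrt2-1$.

\begin{lemma}\label{oct}
Let $\theta=\pi/4$ and $d=\log3/\log(1+\sqrt2)=1.246\ldots$
\begin{itemize}
\item[(a)] $\ell_\epsilon\asymp\epsilon^{2-d}$ as $\epsilon\to0$. In particular $\ell_\infty=0$.
\item[(b)] For each $k\ge0$ there are orbits with $x_0$ arbitrarily close to $\frac12$ and $\delta(x_t)\ge\omega^k/6$ for $-3^k\le t\le-1$.
\end{itemize}
\end{lemma}

\begin{proof}
We ignore the null set of orbits that meet $L$. The octagon $O_0$ on which $|u|$, $|x|$, $|\sqrt2x-u|$ and $|x-\sqrt2u|$ are less than $\frac12$ is rotated onto itself. Its complement consists of a set $\Delta$ and its image under $z\mapsto-z$. In the coordinates $\xi=\sqrt2(\frac12+u)$, $\eta=\sqrt2(\frac12-x)$,
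\[
\Delta=\{\xi,\eta>0:\ \xi+\sqrt2\eta<1\ \text{ or }\ \sqrt2\xi+\eta<1\},
\]
and $\Delta$ has area $\omega$. Modulo $z\mapsto-z$, the map $T$ induces the bijection of $\Delta$
\[
f(\xi,\eta)=\begin{cases}(\eta,\ 1-\xi-\sqrt2\eta),&\xi+\sqrt2\eta<1,\\ (\sqrt2-\eta,\ \xi+\sqrt2\eta-1),&\xi+\sqrt2\eta>1.\end{cases}
\]
Along an orbit, $\xi_t\in\{\eta_{t-1},\sqrt2-\eta_{t-1}\}$ and $\sqrt2\,\delta(x_t)=\min(\eta_t,\sqrt2-\eta_t)$. Here $\sqrt2-\eta_t>\omega$ always.

Let $\sigma(\xi,\eta)=\omega(\eta,\xi)$. The first branch gives $f\sigma(\xi,\eta)=(\omega\xi,1-\omega\eta-\sqrt2\omega\xi)$. The next iterate is
\[
f^2\sigma(\xi,\eta)=\begin{cases}(\omega+\omega\eta+\sqrt2\omega\xi,\ \omega(1-\xi-\sqrt2\eta)),&\xi+\sqrt2\eta<1,\\ (1-\omega\eta-\sqrt2\omega\xi,\ \omega(\xi+\sqrt2\eta-1)),&\xi+\sqrt2\eta>1.\end{cases}
\]
In both cases the first branch applies next and gives $f^3\sigma=\sigma f$. If primes denote the orbit of $\sigma(\xi_0,\eta_0)$, then
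\begin{equation}\label{subst}
\eta'_{3t}=\omega\xi_t,\qquad\eta'_{3t+1}>\omega,\qquad\eta'_{3t+2}=\omega\eta_{t+1}.
\end{equation}

(a) The sets $\sigma\Delta$ and $f\sigma\Delta$ are disjoint by (\ref{subst}). Hence $\sigma\Delta$, $f\sigma\Delta$ and $f^2\sigma\Delta$, which $f$ permutes cyclically, are pairwise disjoint. The first branch rotates the octagon
\[
O_1=\{0<\xi,\eta<\sqrt2\omega,\quad\omega<\xi+\sqrt2\eta<1,\quad\omega<\sqrt2\xi+\eta<1\}
\]
onto itself, and $O_1$ misses $\sigma\Delta$. Its area is $2\sqrt2\omega^3$. Since $3\omega^3+2\sqrt2\omega^3=\omega$, the four sets fill $\Delta$.

Let $m(\epsilon)$ be the area of $\{\inf_t\eta_t<\epsilon\}$ in $\Delta$. For $\epsilon\le\omega$, (\ref{subst}) gives $m(\omega\epsilon)=3\omega^2m(\epsilon)+O(\epsilon)$, where the last term is positive and comes from $O_1$. As $3\omega>1$, this implies $m(\omega^k)\asymp(3\omega^2)^k=\omega^{k(2-d)}$. The octagon $O_0$ adds $O(\epsilon)$, and (a) follows from (\ref{dist}).

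(b) Suppose that $\eta_t\ge r$ for $-n\le t\le-1$, with $r\le\omega$. By (\ref{subst}), $\eta'_{-1}=\omega\eta_0$, and $\eta'_t\ge\omega r$ at the $3n-2$ times preceding $-1$. The points $(\frac12,\eta_0)\in O_1$ with small $\eta_0$ satisfy the hypothesis with $n=2$ and $r=\frac14$. After $k$ repetitions we have $n=3^k+1$ and $r=\omega^k/4$, which gives (b).
\end{proof}

\section{The quantum open map}\label{sec:open}

Let $y_j=(j+\frac12)/N-\frac12$ for $0\le j<N$. The quantum sawtooth map \cite{las} is the unitary matrix
\begin{equation}\label{U}
U_{jk}=N^{-1/2}\exp\big(i\pi N[(y_j-y_k)^2+Ky_k^2]\big).
\end{equation}
For odd $N$, a Gauss sum shows that this is the matrix of \cite{sgs} up to a constant phase. For even $N$ the same holds once the half-integer momenta of \cite{sgs} are replaced by integers. Without that replacement the kinetic factor changes sign across $p=0$, where the classical map is continuous, and we do not treat this variant (compare \cite{yan}).

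As in \cite{sgs}, the open map is $M=U(1-\Pi)$, with $\Pi$ diagonal and $0\le\Pi\le1$. We write its eigenvalues, with multiplicity, as $\lambda_j$ with $|\lambda_j|=e^{-\gamma_j}$, and put
\[
\Nirr(\gamma)=\#\{j:\gamma_j>\gamma\},\qquad\kappa=\pi N\sin\theta,\qquad G={\rm diag}\big(e^{-\kappa\delta(y_j)^2}\big).
\]
The classical opening is the strip $\delta(x)<1/N$. It is quantized in \cite{sgs} by the projector $\Pi_0$ on the sites $0$ and $N-1$. Its coherent-state quantization (see (\ref{line}) below) is the diagonal matrix $\Pi_c$ with entries
\[
\sqrt{2\kappa/\pi}\,\sum_{n\in\mathbb Z}\int_{-1/N}^{1/N}e^{-2\kappa(y_j+n-1/2-v)^2}dv .
\]
Both have trace 2, and $\Pi_c\asymp N^{-1/2}G^2$. We call an opening \emph{admissible} if $N^{-a}G^2\le\Pi\le N^aG^2$ for a fixed $a>0$. Thus $\Pi_c$ is admissible and $\Pi_0$ is not. From now on $N$ is large. The positive constants $c,C$ depend only on $\theta$ and $a$, and may change from line to line.

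An island of area $|I|$ contains $\rho_I=N|I|$ Planck cells. With the Poisson weights $w_m(\rho)=e^{-\rho}\rho^m/m!$ we define the classical counting function
\[
\cR(\gamma)=\#\{(I,m):\ m\in\mathbb Z,\ 0\le m\le\rho_I,\ w_m(\rho_I)\le\gamma\}.
\]

\begin{theorem}\label{main}
Let $\theta$ be Diophantine and $\Pi$ admissible. There is $C$ such that, for $0<\gamma\le N^{-C}$,
\[
\cR(N^{-C}\gamma)\le N-\Nirr(\gamma)\le\cR(N^C\gamma).
\]
\end{theorem}

So the ordered list of small decay rates agrees with the ordered list of the numbers $w_m(\rho_I)$, up to a fixed power of $N$. Summing over the islands gives the Weyl law.

\begin{corollary}\label{weyl}
Under the same hypotheses, put $\Lambda=\log(1/\gamma)$ and $\epsilon=\sqrt{\Lambda/\kappa}$. If $\Lambda\ge C\log N$, then
\begin{equation}\label{sandwich}
\ell_{\epsilon/2}\le\Nirr(\gamma)/N\le\ell_{2\epsilon}.
\end{equation}
If (\ref{fat}) holds, $\Lambda/\log N\to\infty$ and $\Lambda/N\to0$, then
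\begin{equation}\label{twoterm}
\frac{\Nirr(\gamma)}N=\ell_\infty+c_dA\Big(\frac{\Lambda}{\pi N\sin\theta}\Big)^{1-d/2}(1+o(1)),
\end{equation}
where
\[
c_d=\frac{d(d-1)}2\int_0^1(1-v+v\log v)^{d/2-1}dv .
\]
\end{corollary}

In particular, for $\gamma=N^{-B}$ with $B$ fixed and large, $\Nirr/N\to\ell_\infty$. Whenever the exterior dimension exists, the correction is $N^{-(1-d/2)+o(1)}$. For the projector we prove the following.

\begin{theorem}\label{proj}
Let $\Pi=\Pi_0$.
\begin{itemize}
\item[(a)] For every $\theta$ and $0<\gamma\le1$, we have $\Nirr(\gamma)\le N\ell_\epsilon+1$, where $\kappa\epsilon^2=\log(N^7/\gamma)$.
\item[(b)] Let $\theta=\pi/4$, fix $B\ge1$, and let $N^{-B}\le\gamma\le2/N$. With $d$ as in Lemma \ref{oct},
\[
\frac{c\,\min(N^{d/2},\ \gamma^{-d}N^{-d^2/2})}{(\log N)^{1+d}}\le\Nirr(\gamma)\le C_B\,N^{d/2}(\log N)^{1-d/2}.
\]
\end{itemize}
\end{theorem}

At $\theta=\pi/4$ and the cut-off $2/N$ of \cite{sgs}, this gives $N^{0.469}\le\Nirr\le N^{0.624}$ for large $N$. The conjecture (\ref{conj}) predicts $\Nirr\asymp N^{d-1}=N^{0.246\ldots}$, so it is false. The value $0.62$ listed in \cite{sgs} for $2-d$ disagrees with Lemma \ref{oct}, but $\beta=0.62$ and the fitted $\beta=0.61$ are excluded as well. For cut-offs $N^{-B}$ with $B\ge(1+d)/2$, the two bounds match and $\Nirr=N^{d/2+o(1)}$. Table \ref{tab} compares the exponents.

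\begin{table}[ht]
\centering
\caption{The exponent $\beta$ of the correction to $\Nirr/N$.}\label{tab}
\medskip
\begin{tabular}{ccc|cc}
\hline
$\theta$&opening&cut-off&proved&value in (\ref{conj})\\
\hline
Diophantine&$\Pi_c$&$N^{-B}$, $B$ large&$1-d/2$&$2-d$\\
$\pi/4$&$\Pi_0$&$N^{-B}$, $B\ge1.124$&$1-d/2=0.376\ldots$&$0.753\ldots$\\
$\pi/4$&$\Pi_0$&$2/N$&between $0.376$ and $0.531$&$0.753\ldots$\\
\hline
\end{tabular}
\end{table}

\subsection{Propagation of coherent states}

Conjugation by ${\rm diag}(e^{i\pi Ny_j^2})$ leaves every opening unchanged and turns $U$ into $V=FE$, where
\[
F_{jk}=N^{-1/2}e^{-2\pi iNy_jy_k},\qquad E={\rm diag}(e^{2\pi iNy_j^2\cos\theta}).
\]
We work with $V$ from now on, and $\doteq$ denotes equality up to a phase. The counterpart of $V$ on the real line is
\[
\cV f(y')=\sqrt N\int e^{2\pi iN(y^2\cos\theta-yy')}f(y)\,dy .
\]
The translations $\cW_zf(y)=e^{-2\pi iNu(y-x)}f(y-x)$ satisfy $\cV\cW_z\doteq\cW_{Rz}\cV$. Up to a phase, $\cV$ is a harmonic oscillator propagator. Let $h_m$ be the eigenstates of this oscillator, so that $\cV h_m\doteq h_m$ and
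\[
h_0(y)=(2\kappa/\pi)^{1/4}\exp(-i\pi Ne^{-i\theta}y^2).
\]
The coherent states $g_z=\cW_zh_0$ have modulus $|g_z(y)|=(2\kappa/\pi)^{1/4}e^{-\kappa(y-x)^2}$. About any centre $z_0$ they have the standard expansion \cite{fol}
\begin{equation}\label{fock}
g_z\doteq\sum_{m\ge0}w_m(\rho)^{1/2}e^{im\vartheta}\,\cW_{z_0}h_m .
\end{equation}
Here $\rho=\kappa\|z-z_0\|^2$, $\vartheta$ is the polar angle of $z-z_0$, and $N\,dz=d\rho\,d\vartheta/2\pi$.

We pass to the torus by periodization \cite{hb}:
\[
(\cP f)_j=N^{-1/2}\sum_{n\in\mathbb Z}(-1)^{n(N-1)}f(y_j+n),\qquad\phi_z=\cP g_z .
\]
For $k\in\mathbb Z^2$ we have $\cP\cW_k=\pm\cP$. Poisson summation shows that $\cP$ intertwines the Fourier transform $f\mapsto\sqrt N\int e^{-2\pi iNyy'}f(y)dy$ with $F$. It also gives
\begin{equation}\label{overlap}
\langle\cP g,\cP f\rangle=\langle g,f\rangle+\sum_{k\in\mathbb Z^2\setminus0}\pm\langle\cW_kg,f\rangle .
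\end{equation}
In particular $\|\phi_z\|=1+O(e^{-cN})$. Parseval's identity in $u$ gives
\begin{equation}\label{line}
N\int_{-1/2}^{1/2}|\phi_{(u,x)}\rangle\langle\phi_{(u,x)}|\,du={\rm diag}\Big(\sum_n|h_0(y_j+n-x)|^2\Big).
\end{equation}
Integrating (\ref{line}) over $\delta(x)<1/N$ gives $\Pi_c$. Integrating over all $x$ gives $N\int_Q|\phi_z\rangle\langle\phi_z|dz=1$.

The proofs rest on the observation that the error made in one step always contains a factor $G$. Suppose that $|f(y)|\le b\,e^{-\kappa(|y|-1/2)^2}$ for $|y|\ge\frac12$. Then
\begin{equation}\label{tail}
\cP\cV f=V(\cP f+G\zeta),\qquad\|\zeta\|\le Cb .
\end{equation}
Indeed, $\cP\cV f=F\cP(e^{2\pi iNy^2\cos\theta}f)$, and the $j$th component of $\cP(e^{2\pi iNy^2\cos\theta}f)-E\cP f$ is bounded by $2N^{-1/2}\sum_{n\ne0}|f(y_j+n)|$. This is at most $CbN^{-1/2}G_{jj}$, because $|y_j+n|-\frac12\ge\delta(y_j)+|n|-1$.

For $f=g_z$ with $z\in Q$ we can take $b=CN^{1/4}e^{-\kappa\delta(x)^2}$. Hence, for every $z\in Q$, even on the discontinuity,
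\begin{equation}\label{step}
\phi_{Tz}\doteq V(\phi_z+G\zeta_z),\qquad\|\zeta_z\|\le Ne^{-\kappa\delta(x)^2}.
\end{equation}
The Gaussian form of $g_z$ also gives
\begin{equation}\label{edge}
\|\Pi_0\phi_z\|\le Ne^{-\kappa\delta(x)^2}\ \text{ for all }z,\qquad\|G^{-1}\phi_z\|\le N\ \text{ if }\delta(x)<1/N .
\end{equation}

\subsection{Counting decay rates}

Since $M$ is not normal, slow decay of its powers does not immediately give eigenvalues near the unit circle. The next lemma provides the link. It is a Hilbert--Schmidt variant of the resolvent bound of Davies and Simon \cite{ds}.

\begin{lemma}\label{count}
If $0<\gamma\le1$ and $t=\lceil N^3/\gamma\rceil$, then $N-\Nirr(\gamma)\ge\|M^t\|_\HS^2-2/N$.
\end{lemma}

\begin{proof}
Let $M_1$ be the restriction of $M$ to its spectral subspace for $\gamma_j>\gamma$, which has dimension $n=\Nirr(\gamma)$. With $X=e^{i\alpha}M_1$, the matrix
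\[
\mathcal K(\alpha)=1+\sum_{k\ge1}(X^k+X^{*k})=(1-X^*)^{-1}(1-X^*X)(1-X)^{-1}
\]
is nonnegative. Its trace is at most $n\coth(\gamma/2)\le3N/\gamma$ and has mean $n$ over $\alpha$. The norms $\|M_1^k\|_\HS$ decrease with $k$, so Parseval's identity gives
\[
2t\|M_1^t\|_\HS^2\le\int_0^{2\pi}\tr\mathcal K^2\,\frac{d\alpha}{2\pi}\le\int_0^{2\pi}(\tr\mathcal K)^2\,\frac{d\alpha}{2\pi}\le\frac{3N^2}\gamma .
\]
Complete an orthonormal basis of the subspace to one of $\mathbb C^N$. Each added vector contributes at most 1 to $\|M^t\|^2_\HS$.
\end{proof}

In the other direction, let $P$ be the orthogonal projector on the spectral subspace of $M$ for $\gamma_j\le\gamma$. We have $\Pi\le1-M^*M$, and triangularizing $M$ on this subspace gives
\begin{equation}\label{sumrule}
\tr P\Pi\le\sum_{\gamma_j\le\gamma}(1-|\lambda_j|^2)\le2\sum_{\gamma_j\le\gamma}\gamma_j\le2N\gamma .
\end{equation}

\subsection{The coherent-state opening}

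Here $\theta$ is Diophantine and $\Pi$ is admissible. Put $J(v)=1-v+v\log v$. On $[0,1]$ this function decreases, and
\begin{equation}\label{J}
(1-\sqrt v)^2\le J(v)\le2(1-\sqrt v)^2 .
\end{equation}
To see this, write $J(v)=\int_{\sqrt v}^1(-4s\log s)\,ds$ and use $s(1-s)\le-s\log s\le1-s$. For $m\le\rho\le N$, Stirling's formula gives
\begin{equation}\label{poisson}
w_m(\rho)=w_m(m)e^{-\rho J(m/\rho)},\qquad1/N\le w_m(m)\le1 .
\end{equation}

We attach to each island the states $\psi_{I,m}=\cP\cW_{z_I}h_m$. Oscillator states are the usual tool for localizing in a disc \cite{dau}, and they serve as island quasimodes in \cite{yan}. For $\nu\le1/e$, let $\Psi$ be the matrix whose columns are the $\psi_{I,m}$ counted by $\cR(\nu)$. Since $w_m(\rho)\ge e^{-\rho}$ for $m\le\rho$, only islands with $\rho_I\ge1$ occur. Thus $\cR(\nu)\le2N$.

\begin{lemma}\label{quasi}
There are a unitary matrix $S$ and a matrix $X$ such that $\Psi S=V(\Psi+GX)$ and
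\[
\|\Psi^*\Psi-1\|+\|G\Psi\|+\|X\|\le N^C\sqrt\nu .
\]
\end{lemma}

\begin{proof}
There are at most $2N$ columns, so it suffices to bound entries or columns. Write $h=\cW_{z_I}h_m$. For $\rho\ge\rho_I\ge m$, the inequality $\log(\rho/\rho_I)\le2(\sqrt{\rho/\rho_I}-1)$ gives $w_m(\rho)\le w_m(\rho_I)e^{-(\sqrt\rho-\sqrt{\rho_I})^2}$. By (\ref{fock}), therefore,
\[
|\langle g_z,h\rangle|^2\le\nu e^{-\kappa\dist(z,I)^2}\qquad(z\in\mathbb R^2\setminus I).
\]
Since $I$ lies in the interior of $Q$, (\ref{overlap}) yields
\[
\langle\phi_z,\psi_{I,m}\rangle=1_I(z)\langle g_z,h\rangle+O(\sqrt\nu)\qquad(z\in Q).
\]
The islands are disjoint and the $h_m$ are orthonormal. The resolutions of the identity on $Q$ and on $\mathbb R^2$ then show that the entries of $\Psi^*\Psi-1$ are $O(N\sqrt\nu)$. On $L$ only the error term is present, so (\ref{line}) at $x=-\frac12$ bounds $\|G\psi_{I,m}\|$ by $N^C\sqrt\nu$.

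By (\ref{fock}), $w_m(m)^{1/2}h$ is an average, with phases, of the $g_z$ on the circle $\kappa\|z-z_I\|^2=m$. On this circle $\sqrt\kappa\,\delta(x)\ge\sqrt{\rho_I}-\sqrt m$. So (\ref{tail}) applies to $h$ with
\[
b=CN^{1/4}w_m(m)^{-1/2}e^{-(\sqrt{\rho_I}-\sqrt m)^2}\le N^Cw_m(\rho_I)^{1/2}\le N^C\sqrt\nu ,
\]
where we used (\ref{J}) and (\ref{poisson}). Finally $\cP\cV h\doteq\psi_{TI,m}$, and $T$ permutes islands of equal area. This defines $S$ as a permutation matrix with phases.
\end{proof}

The next lemma shows that there is no room for any further long-lived states.

\begin{lemma}\label{complete}
Let $\widetilde M$ be a contraction with $\|(\widetilde M-V)\psi\|\le\|\Pi\psi\|$ for all $\psi$. Let $P$ be the orthogonal projector on an $\widetilde M$-invariant subspace $\cH$, and suppose that $\tr P\Pi\le2N\gamma$ with $0<\gamma\le N^{-C}$. Then $\|P\phi_z\|^2\le N^C\gamma$ for $z\in D$, and $\dim\cH\le\cR(N^C\gamma)$.
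\end{lemma}

\begin{proof}
For a unit vector $\psi\in\cH$, admissibility gives $\|\Pi\psi\|+\|G\psi\|\le N^C\sqrt\gamma$. By (\ref{step}),
\[
|\langle\phi_z,\psi\rangle|\le|\langle\phi_{Tz},\widetilde M\psi\rangle|+2\|\Pi\psi\|+N\|G\psi\| .
\]
Put $H(z)=\|P\phi_z\|$. Taking the supremum over $\psi$ gives $H(z)\le H(Tz)+N^C\sqrt\gamma$ for all $z$. By (\ref{edge}), $H(z)\le N^C\sqrt\gamma$ when $\delta(x)<1/N$. Every point of $D$ reaches this strip within $N^b$ steps, by Lemma \ref{escape}. Hence $H^2\le\mu$ on $D$, with $\mu=N^C\gamma$.

Fix an island and put $b_m=\|P\psi_{I,m}\|^2$ for all $m\ge0$. By (\ref{fock}), the mean of $H^2$ on the circle $\kappa\|z-z_I\|^2=\rho$ is $\sum_mw_m(\rho)b_m$. Since $\partial I\subset D$, we obtain
\[
\sum_mw_m(\rho_I)b_m\le\mu,\qquad N\int_IH^2dz=\sum_mb_m\int_0^{\rho_I}w_m(\rho)\,d\rho .
\]
Put $\nu=N^3\mu$ and split the last sum into three parts.
\begin{itemize}
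\item For $m>\rho_I$, the function $w_m$ increases on $[0,\rho_I]$. These terms contribute at most $\rho_I\mu$.
\item The terms with $m\le\rho_I$ and $w_m(\rho_I)>\nu$ have $\sum b_m\le\mu/\nu$. They contribute at most $\rho_IN^{-3}$.
\item The remaining terms are those counted by $\cR(\nu)$. By Lemma \ref{quasi}, each is at most $1+N^C\sqrt\nu$.
\end{itemize}
Summing over the islands and adding the integral over $D$ gives
\[
\dim\cH=N\int_QH^2dz\le N\mu+N^{-2}+\cR(\nu)(1+N^C\sqrt\nu).
\]
If $\gamma$ is below a large enough negative power of $N$, this is less than $\cR(\nu)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Lemma \ref{complete} with $\widetilde M=M$, together with (\ref{sumrule}). For the lower bound, Lemma \ref{quasi} and admissibility give
\[
M\Psi-\Psi S=V\Pi^{1/2}Y,\qquad Y=-\Pi^{1/2}\Psi-\Pi^{-1/2}GX,\qquad\|Y\|\le N^C\sqrt\nu .
\]
Thus $M^t\Psi-\Psi S^t=\sum_{k<t}M^kV\Pi^{1/2}YS^{t-1-k}$. As in Kato's theory of smooth perturbations \cite{kato}, these errors add in mean square. Indeed $V\Pi V^*\le1-MM^*$, so $\sum_kM^kV\Pi V^*M^{*k}\le1$, and the Cauchy--Schwarz inequality gives
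\[
\|M^t\Psi-\Psi S^t\|\le\sqrt t\,\|Y\| .
\]
Take $t=\lceil N^3/\gamma\rceil$ and $\nu=N^{-C}\gamma$, with $C$ so large that both this norm and $\|\Psi^*\Psi-1\|$ are below $N^{-3}$. Then $\|M^t\|_\HS^2\ge\cR(\nu)(1-O(N^{-3}))$. Lemma \ref{count} gives $N-\Nirr(\gamma)>\cR(\nu)-1$, and both counts are integers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
Let $\cR_*(\Lambda)$ count the pairs with $0\le m\le\rho_I$ and $\rho_IJ(m/\rho_I)\ge\Lambda$. By (\ref{poisson}),
\begin{equation}\label{star}
\cR_*(\Lambda)\le\cR(e^{-\Lambda})\le\cR_*(\Lambda-\log N).
\end{equation}
Hence $N-\Nirr(\gamma)$ lies between the two numbers $\cR_*(\Lambda\pm C\log N)$. By (\ref{J}),
\begin{equation}\label{rough}
\sum_I(\sqrt{\rho_I}-\sqrt\Lambda)_+^2\le\cR_*(\Lambda)\le\sum_I(\sqrt{\rho_I}-\sqrt{\Lambda/2}+1)_+^2 .
\end{equation}
Since $\rho_I=\kappa r_I^2$, (\ref{discs}) reads $\sum_I(\sqrt{\rho_I}-\sqrt\kappa\,\epsilon)_+^2=N(1-\ell_\epsilon)$. This proves (\ref{sandwich}).

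For (\ref{twoterm}) we sum over components, as is done for fractal strings \cite{lp}. Let $\mathcal N(r)$ be the number of islands of radius at least $r$, and let $\mathcal A(r)$ be the total area of the smaller ones. By (\ref{discs}),
\[
\ell_\epsilon-\ell_\infty=2\pi\sin\theta\int_0^\epsilon\int_r^\infty\mathcal N(r')\,dr'\,dr .
\]
The monotone density theorem \cite{bgt} allows power-law asymptotics to be differentiated when the derivative is monotone. Applying it twice to (\ref{fat}), and then integrating by parts, we find as $r\to0$
\[
\pi\sin\theta\,\mathcal N(r)\sim\tfrac12A(2-d)(d-1)r^{-d},\qquad\mathcal A(r)\sim\tfrac12Ad(d-1)r^{2-d}.
\]
The contribution of $I$ to $\cR_*(\Lambda)$ is $\rho_I$ times the length of $\{v\in[0,1]:\rho_IJ(v)\ge\Lambda\}$, with an error of at most 1. The error vanishes if $\rho_I<\Lambda$, that is, if $r_I<\epsilon$. Therefore
\[
1-\frac{\cR_*(\Lambda)}N=\ell_\infty+\int_0^1\mathcal A\big(\epsilon/\sqrt{J(v)}\big)\,dv+O\big(\mathcal N(\epsilon)/N\big).
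\]
The last term is $O(\epsilon^{2-d}/\Lambda)$. We have $\mathcal A(r)=O(r^{2-d})$ for all $r>0$, and $J^{d/2-1}$ is integrable because $d>1$. By dominated convergence the integral is $c_dA\epsilon^{2-d}(1+o(1))$. Shifting $\Lambda$ by $C\log N=o(\Lambda)$ does not change this.
\end{proof}

\subsection{The rank-two opening}

\begin{proof}[Proof of Theorem \ref{proj}]
(a) Let $\dist(z,D)\ge\epsilon$. By (\ref{dist}), (\ref{step}) and (\ref{edge}), $M$ carries each $\phi_{T^kz}$ to $\phi_{T^{k+1}z}$, up to a phase and an error of at most $2Ne^{-\kappa\epsilon^2}=2\gamma N^{-6}$. For $t=\lceil N^3/\gamma\rceil$ we get
\[
\|M^t\|_\HS^2=N\int_Q\|M^t\phi_z\|^2dz\ge N(1-\ell_\epsilon)(1-O(N^{-3})),
\]
and Lemma \ref{count} applies.

(b) The upper bound follows from (a) and Lemma \ref{oct}(a). For the lower bound we show that a classical excursion of length $t$ forces at least $t/\log N$ short-lived resonances.

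Let $P$ be as in (\ref{sumrule}), and put $\mu=\tr P\Pi_0$. Splitting the sum in (\ref{sumrule}) at $\gamma_j=N^{-3}$ and using the upper bound, we get
\[
\mu\le2\gamma\Nirr(N^{-3})+2N^{-2}\le C\gamma N^{d/2}(\log N)^{1-d/2}+2N^{-2}.
\]
Put $r_0=\max(N^{-1/2},\gamma N^{d/2})\log N$, which tends to zero. Choose $k$ so that $r=\omega^k/20$ lies in $[r_0,r_0/\omega]$, and put $t=3^k$. Then
\[
\mu=o(r),\qquad\kappa r^2\ge\log^2N,\qquad t\asymp r_0^{-d},\qquad t\le N .
\]

\emph{A test state.} Take an orbit from Lemma \ref{oct}(b) with $\frac12-x_0<1/N$. The points $z(u)=(u,y_{N-1})$ with $|u-x_{-1}|\le r$ are within $2r$ of $(x_{-1},x_0)$. By rigidity, their first $t$ preimages are at distance at least $\omega^k/6-2r\ge r$ from $L$. Define
\[
\chi=\frac{N^{1/2}}{2h_0(0)\sqrt r}\int_{|u-x_{-1}|\le r}\phi_{z(u)}\,du .
\]
The integral is the periodization of $h_0(y-y_{N-1})\int e^{-2\pi iNu(y-y_{N-1})}du$. At the points $y=y_{N-1}+n/N$, the second factor runs through the Fourier coefficients of the indicator of an interval of length $2r$. Its value at $n=0$ is $2r$, and its squared moduli sum to $2r$. The terms with $|n|\ge N/2$ are exponentially small. Writing $e$ for the basis vector at site $N-1$, we conclude that
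\[
\|\chi\|\le1,\qquad|\langle e,\chi\rangle|=\sqrt r\,(1+o(1)).
\]
Now apply (\ref{step}) and (\ref{edge}) along the preimages of each $z(u)$. This gives
\begin{equation}\label{invisible}
\|\Pi_0V^{-s}\chi\|\le N^Ce^{-\kappa r^2}\le N^{-10}\qquad(1\le s\le t).
\end{equation}

\emph{A nearly triangular matrix.} Consider the $t\times t$ matrix
\[
\Gamma_{ls}=\langle e,M^lV^{-s}\chi\rangle,\qquad0\le l,s<t .
\]
By (\ref{invisible}), $M^lV^{-s}\chi=V^{l-s}\chi+O(N^{-9})$ for $l\le s$. So the entries above the diagonal are $O(N^{-9})$, and the diagonal entries have modulus at least $\sqrt r/2$. Let $\Gamma_0$ be $\Gamma$ with the entries above the diagonal set to zero. Then $|\det\Gamma_0|\ge(\sqrt r/2)^t$. The entries have modulus at most 1, so the singular values of $\Gamma_0$ are at most $t$.

Insert $1=(1-P)+P$ after $M^l$. The first term gives a matrix of rank at most $n=\Nirr(\gamma)$. The second has entries $\langle PM^{*l}e,V^{-s}\chi\rangle$. The range of $P$ is invariant under the contraction $M$, so $\|PM^{*l}e\|\le\|Pe\|\le\sqrt\mu$. The second matrix is thus a product of two matrices with Hilbert--Schmidt norms at most $\sqrt{t\mu}$ and $\sqrt t$, and its trace norm is at most $t\sqrt\mu$. Hence the $t-n$ smallest singular values of $\Gamma_0$ have sum at most $t\sqrt\mu+O(t^2N^{-9})=o(t\sqrt r)$.

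Suppose that $n\le t/\log N$. The inequality of arithmetic and geometric means gives
\[
(\sqrt r/2)^t\le|\det\Gamma_0|\le t^n(\varepsilon_N\sqrt r)^{t-n},\qquad\varepsilon_N\to0 .
\]
Then $\varepsilon_N^{t-n}\ge2^{-t}(\sqrt r/t)^n\ge2^{-t}N^{-2n}\ge C^{-t}$. This is impossible for large $N$, since $t-n\ge t/2$. Therefore $n>t/\log N\ge c\,r_0^{-d}/\log N$, which is the stated bound.
\end{proof}

\section{The quantum closed map}\label{sec:closed}

The opening was introduced in \cite{sgs} as a way to count the eigenstates that live on $D$. Near-degeneracies could mix such states with island states \cite{mok}. We remove this difficulty with a very small phase shift,
\[
U_\alpha=Ue^{i\alpha\Pi},\qquad0\le\alpha\le N^{-a}.
\]
The admissibility exponent $a$ may be taken as large as we like, and $\|U_\alpha-U\|\le N^{-a}$. The argument uses eigenvalue velocities, following Hassell and Gomes \cite{vel}. After the conjugation of section \ref{sec:open}, the Husimi measure of a unit vector $\psi$ is the probability measure $N|\langle\phi_z,\psi\rangle|^2dz$.

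\begin{theorem}\label{closed}
Let $\theta$ be Diophantine and $\Pi$ admissible. Fix $B\ge C$ and put $\epsilon=\sqrt{B\log N/\kappa}$. Call a unit eigenvector of $U_\alpha$ irregular if $\langle\psi,\Pi\psi\rangle>N^{-B}$, and regular otherwise. For all $\alpha$ outside a fraction $1/N$ of $[0,N^{-a}]$, every orthonormal eigenbasis has the following properties.
\begin{itemize}
\item[(a)] The fraction of irregular vectors lies between $\ell_{\epsilon/2}$ and $\ell_{2\epsilon}$.
\item[(b)] The total Husimi mass of the regular vectors in $D$ is at most $1/N$.
\item[(c)] The total Husimi mass of the irregular vectors outside $D$ is at most $N(\ell_{2\epsilon}-\ell_\infty)+1$.
\end{itemize}
\end{theorem}

If $D$ is fat, it follows that $\ell_\infty N+o(N)$ eigenstates have Husimi mass $1-o(1)$ in $D$, while all but $o(N)$ of the others have mass $o(1)$ there.

\begin{proof}
Put $\gamma=N^{-B}$ and $V_\alpha=Ve^{i\alpha\Pi}$. Lemma \ref{complete} applies to $\widetilde M=V_\alpha$ and the span of the regular vectors. With (\ref{star}) and (\ref{rough}), it gives (b) and the lower bound in (a), for every $\alpha$.

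For the upper bound take $\nu=\gamma^3$ in Lemma \ref{quasi}. Then $\|V_\alpha\Psi-\Psi S\|\le N^C\gamma^{3/2}$, and $S$ does not depend on $\alpha$. Let $\Sigma$ be the set of points of the unit circle within $\gamma^{5/4}$ of the spectrum of $S$. Its length is $|\Sigma|\le CN\gamma^{5/4}$. Let $P_\alpha$ be the spectral projector of $V_\alpha$ on $\Sigma$. Testing on the eigenvectors of $S$ gives $\|(1-P_\alpha)\Psi\|\le N^C\gamma^{1/4}<\frac12$. So $P_\alpha\Psi$ is injective, and by (\ref{star}) and (\ref{rough})
\[
{\rm rank}\,P_\alpha\ge\cR(\gamma^3)\ge N(1-\ell_{2\epsilon}).
\]

By Rellich's theorem, the eigenphases of $V_\alpha$ and an orthonormal eigenbasis can be chosen analytic in $\alpha$. Each eigenphase has velocity $\langle\psi_j,\Pi\psi_j\rangle\in[0,1]$, so it moves monotonically through less than one turn. A change of variables gives
\[
\int_0^{N^{-a}}\tr(P_\alpha\Pi)\,d\alpha\le N|\Sigma| .
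\]
Outside a fraction $1/N$ of the interval we therefore have $\tr(P_\alpha\Pi)\le CN^{a+3}\gamma^{5/4}\le\gamma$. All eigenvectors in the range of $P_\alpha$ are then regular, which proves (a).

The whole basis has Husimi mass $N\int_D\|\phi_z\|^2dz=N\ell_\infty+o(1)$ in $D$. Hence (c) follows from (a) and (b).
\end{proof}

\section{Conclusion}\label{sec:conc}

We have proved a Weyl law for the unstable set of the elliptic sawtooth map that holds whether or not this set is fat. With a coherent-state opening and a Diophantine angle, the irregular states are counted by the area of a neighbourhood of $D$ whose width is $N^{-1/2}$ times a factor depending logarithmically on the cut-off. The leading term is the one conjectured in \cite{sgs}. The exponent of the correction is half the conjectured one, and its coefficient is explicit. At angle $\pi/4$, the conjectured exponent fails for the opening and cut-off with which it was proposed.

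Three questions remain. First, for the projector $\Pi_0$ at irrational angles we have only the upper bound. A matching lower bound would have to exclude long-lived states that nearly vanish on its two sites without being small around them. Second, Theorem \ref{main} does not reach the cut-off $2/N$, and at that cut-off Theorem \ref{proj} leaves a gap between the exponents. Third, the positivity of $\ell_\infty$ and the scaling (\ref{fat}) are classical statements that we do not prove. Only formula (\ref{twoterm}) assumes the latter, and (\ref{sandwich}) holds without either.

\end{document}
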